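\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\renewcommand\thepart{\Roman{part}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Xo}{X^\circ}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
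\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}

\title[Sheaves and instantons on Sasakian manifolds]{Moduli of Sheaves and Instantons on\\ Irregular Sasakian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct projective moduli spaces of semistable sheaves on the cone over any compact Sasakian manifold of dimension at least five, with no rationality assumption on the Reeb field. We also prove a differential form of Bogomolov's inequality, which bounds indecomposable semistable reflexive sheaves, up to twist, by their rank and a single characteristic number. There are two applications. The moduli spaces for different Reeb fields are related by Thaddeus flips. The irreducible $SU(r)$ contact instantons of bounded Yang--Mills action are parametrised by a quasi-projective scheme, which is compactified by semistable sheaves.
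\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Contact instantons were introduced by K\"all\'en and Zabzine \cite{KZ} in five-dimensional gauge theory. On a compact Sasakian manifold $S$ they are the connections that are Hermitian--Einstein transversally to the Reeb flow. Baraglia and Hekmati constructed their moduli spaces in dimension five, showed that the smooth part is K\"ahler \cite{BH1}, and proved a Hitchin--Kobayashi correspondence in all dimensions \cite{BH2}.

These results leave the global questions open. Is the space of instantons of bounded action of finite type? Is it algebraic? Can it be compactified by sheaves? If $S$ is \emph{quasi-regular}, so that all Reeb orbits are closed, the orbit space is a projective orbifold and the theory of Gieseker and Maruyama is available. If $S$ is \emph{irregular}, there is no such quotient, and degrees and characteristic numbers are real rather than rational. Nor can one simply move to a nearby quasi-regular structure, since some bundles are slope semistable only for irrational Reeb fields (Example~\ref{ex:conifold}).

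We answer the three questions positively for every $S$, by developing the moduli theory of sheaves on the cone over $S$.

\subsection*{Stability for a Reeb vector}
Let $X$ be a normal affine variety of dimension $n+1\ge3$ on which a torus $T$ acts with an attracting fixed point $0$, and suppose that $\Xo=X\setminus\{0\}$ is smooth. The cone over a compact Sasakian $(2n+1)$-manifold is of this form. The sections of a $T$-equivariant sheaf $E$ on $\Xo$ split into weight spaces $\Gamma(E)_u$. For $\xi$ in the Reeb cone, let $P^\xi_E(t)$ be the polar part at $t=0$ of
\[
\sum\nolimits_u \dim\Gamma(E)_u\,e^{-t\br{u,\xi}}.
\]
A torsion-free $E$ is \emph{$\xi$-semistable} if every equivariant subsheaf $F\neq0$ satisfies $P^\xi_F(t)/\rk F\le P^\xi_E(t)/\rk E$ for small $t>0$. The \emph{type} of $E$ is its equivariant Euler characteristic $\chi$.

\begin{theorem*}[Projective moduli spaces, Theorems \ref{thm:exist} and \ref{thm:proper}]
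For every Reeb vector $\xi$ and every type $\chi$, the $\xi$-semistable sheaves of type $\chi$ have a projective moduli space $\cM_\xi(\chi)$. Its closed points are their $S$-equivalence classes.
\end{theorem*}

\subsection*{Boundedness}
The type contains much more information than gauge theory supplies. The action of an instanton determines only one real number, the transverse discriminant $\Delta_\xi(E)$. We show that this number is enough.

\begin{theorem*}[Boundedness by the discriminant, Theorem \ref{thm:charge}]
Fix $r$, $C$ and a compact set $\Xi$ of Reeb vectors. Consider the indecomposable reflexive sheaves $E$ of rank $r$ that are slope semistable and satisfy $\Delta_\xi(E)\le C$ for some $\xi\in\Xi$. Up to twisting by line bundles, they form a bounded set.
\end{theorem*}

The proof rests on a second inequality that accompanies Bogomolov's. Wherever $E$ is slope semistable, the function $\xi\mapsto\Delta_\xi(E)$ is non-negative, and its Hessian is at most a fixed multiple of its value (Theorem~\ref{thm:bog}).

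\subsection*{Variation of the Reeb vector}
The construction can be carried out for two Reeb vectors at once.

\begin{theorem*}[Variation, Theorem \ref{thm:vgit}]
For any Reeb vectors $\xi',\xi''$, the spaces $\cM_{\xi'}(\chi)$ and $\cM_{\xi''}(\chi)$ are GIT quotients of one affine scheme. They are related by finitely many Thaddeus flips.
\end{theorem*}

\subsection*{Contact instantons}
Combining the first two theorems with \cite{BH2} answers the questions above.

\begin{theorem*}[Algebraicity of instanton moduli, Theorem \ref{thm:inst}]
Let $S$ be a compact connected Sasakian manifold of dimension at least five. The isomorphism classes of irreducible $SU(r)$ contact instantons on $S$ of action at most $C$, on all bundles together, correspond bijectively to the closed points of a locally closed subscheme of a finite union of spaces $\cM_\xi(\chi)$. Their action takes only finitely many values.
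\end{theorem*}

The closure of this subscheme is a projective compactification. We identify points only, and do not compare the scheme structure with the Kuranishi models of \cite{BH1}.

\subsection*{Method of construction}
At an irrational $\xi$ the Hodge index form is degenerate along the real characters that vanish on $\xi$. This prevents the usual comparison with a nearby rational polarisation. We remove the degeneracy by spreading a quasi-regular quotient of $\Xo$ over a product of projective lines, twisted in pairs of opposite directions. Bogomolov's inequality on the total space then gives both boundedness and the Hessian bound.

Next we encode a sheaf by finitely many of its weight spaces, viewed as a representation of a bipartite quiver. Maclagan's theorem on monomial ideals \cite{Mac} reduces the subsheaves to be tested to a finite list of Hilbert functions. On that list $P^\xi(t)$ is exactly a positive combination of dimensions of weight spaces, and the coefficients give a stability parameter in the sense of King \cite{King}.

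\subsection*{Comparison with other works}
Biswas and Schumacher \cite{BS} constructed analytic moduli spaces of stable bundles on quasi-regular Sasakian manifolds. Projective moduli spaces are due to Nironi \cite{Nir} for sheaves on projective orbifolds, and to Kool \cite{Kool} for equivariant sheaves on polarised toric varieties. The series above is the index character of \cite{MSY,CS}. Hada has studied slope stability for real-graded modules \cite{Hada1} and for bundles on Sasakian manifolds \cite{Hada2}. Hallam and Lahdili \cite{HaL} treat weighted slopes and the associated Hermite--Einstein equation. To our knowledge, none of the four theorems above is in the literature for irregular Reeb fields on a general cone.

Several of our tools are borrowed. The passage from sheaves to quiver representations is due to \'Alvarez-C\'onsul and King \cite{AK}. Greb, Ross and Toma \cite{GRT} extended it to several line bundles with positive weights, and we use their master space argument in Section~\ref{sec:vgit}. Haiman and Sturmfels \cite{HS} applied Maclagan's theorem to multigraded Hilbert schemes. Lemma~\ref{lem:quad} is a variant of Tchakaloff's quadrature theorem \cite{Tch}. Realising polynomial weights by fibre bundles is a familiar device in weighted K\"ahler geometry \cite{AJL}. Properness is proved by Langton's method \cite{Langton}.

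\part{Stability on Affine Cones}

\section{Preliminaries}

\subsection{Notation}
We work over $\C$. Let $T$ be a torus with character lattice $\Lambda$, and put $\ft=\operatorname{Hom}(\Lambda,\R)$. Let $R$ be a normal $\Lambda$-graded domain with homogeneous generators whose weights $\lambda_1,\dots,\lambda_d$ generate $\Lambda$. Thus $X=\operatorname{Spec}R\subset\C^d$. We assume that the \emph{Reeb cone}
\[
\ft^+=\{\xi\in\ft:\br{\lambda_i,\xi}>0\text{ for all }i\}
\]
is non-empty, and that $\Xo=X\setminus\{0\}$ is smooth of dimension $n+1\ge3$. We write $\omega\subset\Lambda_\R$ for the cone spanned by the $\lambda_i$, and $\xi^\perp\subset\Lambda_\R$ for the annihilator of $\xi$.

A \emph{sheaf} is a $T$-equivariant coherent sheaf on $\Xo$. Subsheaves, morphisms and line bundles are equivariant as well. The trivial bundle twisted by $u\in\Lambda$ is $\cO(u)$, so that $\Gamma(\cO(u))_v=R_{u+v}$. We set
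\[
h_E(u)=\dim\Gamma(E)_u,\qquad \chi_E(u)=\sum\nolimits_i(-1)^i\dim H^i(\Xo,E)_u,
\]
and call $\chi_E$ the \emph{type} of $E$.

A primitive integral $\xi_0\in\ft^+$ defines a \emph{grading} $|u|=\br{u,\xi_0}$ and an affine morphism $\pi\colon\Xo\to Y=\operatorname{Proj}R$. Write $\pi_*E=\bigoplus_kE_k$. For sufficiently divisible $m$ we have $E_{k+m}=E_k\otimes\cO_Y(1)$ with $\cO_Y(1)$ very ample, and we put $\bar E=E_0\oplus\dots\oplus E_{m-1}$. The functor $E\mapsto\bar E$ is exact and faithful, commutes with base change, and preserves and reflects flatness and torsion-freeness. Also
\[
H^i(Y,E_k)=\bigoplus\nolimits_{|u|=k}H^i(\Xo,E)_u.
\]
So Serre vanishing, cohomology and base change, flattening stratifications and projective Quot schemes are available for our sheaves. The type is locally constant in flat families.

\subsection{Bounded sets}

\begin{definition}
A set of sheaves is \emph{bounded} if its members are cokernels of morphisms between sheaves from a finite list of finite sums $\bigoplus_i\cO(u_i)$. A sheaf $E$ is \emph{$k$-regular} if $H^i(\Xo,E)_u=0$ for $i>0$ and $|u|\ge k$, and if for every $j\ge k$ it is generated by its sections with $j\le|u|<j+m$.
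\end{definition}

Noetherian induction gives the usual properties. A bounded set has finitely many types, and its members are $k$-regular for a common $k$. Boundedness is preserved under kernels, images, cokernels, extensions, tensor products, duals and local Ext sheaves. In particular, the members $E\subset E^{\vee\vee}$ of a bounded set of torsion-free sheaves embed in one sum $\bigoplus_i\cO(u_i)$.

\begin{lemma}\label{lem:crit}
A set $\cE$ of sheaves is bounded if, for some grading, the sheaves $\bar E$ form a bounded set on $Y$, and for each large $k$ only finitely many $u$ with $|u|=k$ occur in the modules $\Gamma(E)$, $E\in\cE$.
\end{lemma}

\begin{proof}
The members of $\cE$ are $k$-regular for a common large $k$, so they are quotients of one sum $\bigoplus_i\cO(u_i)$. The kernels satisfy the same hypotheses.
\end{proof}

\begin{lemma}[Distant weights]\label{lem:distant}
Let $\cE$ be bounded, $\Xi\subset\ft^+$ compact and $C>0$. Only finitely many $u\in\Lambda$ satisfy both $|\br{u,\xi}|\le C$ for some $\xi\in\Xi$ and $\Ext^1(E,E'(u))\ne0$ for some $E,E'\in\cE$.
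\end{lemma}

\begin{proof}
The members of a bounded set come from graded modules $M$ over $A=\C[x_1,\dots,x_d]$ whose free resolutions have generators in a fixed finite set of weights. The weights of $A$ lie in $\omega$, and those of its local cohomology at the origin lie in $-\omega$. Hence the weights of $M$ and of its local cohomology lie in $\Pi+\omega$ or $\Pi-\omega$ for a fixed finite set $\Pi$. The same holds for the cohomology of the sheaves and, by the local-to-global spectral sequence, for their Ext groups. On $\Pi\pm\omega$ the condition $|\br{u,\xi}|\le C$ bounds $u$.
\end{proof}

\section{Stability with respect to a Reeb vector}

Cohomology has real coefficients. Let $\iota\colon\Xo\to\C^d\setminus\{0\}$ be the inclusion, and recall that $H_T^*(\C^d\setminus\{0\})=\R[\ft]/(\lambda_1\cdots\lambda_d)$. If $\alpha\in H^{2k}_T(\Xo)$ with $k\le n$, then $\iota_*\alpha$ is a polynomial of degree less than $d$. We put
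\[
\br\alpha=\frac{\iota_*\alpha}{\lambda_1\cdots\lambda_d}.
\]
This is a rational function, regular on $\ft^+$ and homogeneous of degree $k-n-1$. For $k<n$ and $u\in\Lambda_\R$ we have $\br{u\alpha}=u\br\alpha$. We write $\vol=\br1$.

Compute the Hilbert series of $E$ from a free resolution over $\C[x_1,\dots,x_d]$, and apply equivariant Riemann--Roch \cite{EG} to $\iota$. For every $k$ this gives, as $t\to0$,
\begin{equation}\label{eq:index}
\sum_{|u|\ge k}h_E(u)e^{-t\br{u,\xi}}=P_E^\xi(t)+O(1),\qquad P^\xi_E(t)=\sum_{i=0}^na_i(E,\xi)\,t^{i-n-1},
\end{equation}
where $a_i(E,\cdot)=\br{(\ch(E)\td(\Xo))_i}$. We order such expressions by their values at small $t>0$. The polar part is additive in exact sequences, and it is positive for $E\ne0$ because the series diverges at $t=0$. Moreover $a_0(E,\xi)=\rk(E)\vol(\xi)$ and $\vol(\xi)>0$.

\begin{definition}[Stability]
For $E$ of positive rank put $p^\xi_E=P^\xi_E/\rk E$ and $\mu_\xi(E)=\br{c_1(E)}(\xi)/\rk E$. A torsion-free $E\neq0$ is \emph{$\xi$-semistable} if $p^\xi_F\le p^\xi_E$ for all $0\ne F\subsetneq E$. It is \emph{slope semistable} if $\mu_\xi(F)\le\mu_\xi(E)$ whenever $0<\rk F<\rk E$. Strict inequalities define \emph{stability} and \emph{slope stability}.
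\end{definition}

These notions depend only on the ray of $\xi$. By \eqref{eq:index}, slope stability implies stability, and semistability implies slope semistability. In a semistable $E$, a subsheaf with $p^\xi_F=p^\xi_E$ is saturated. A maximal chain of such subsheaves has a graded sheaf $\gr E$, which is semistable of the same type. Sheaves with isomorphic $\gr$ are called \emph{$S$-equivalent}.

For $E$ of rank $r>0$ we put $\Delta(E)=c_1(E)^2/r-2\ch_2(E)$ and $\Delta_\xi(E)=\br{\Delta(E)}(\xi)$. If $E$ is filtered with quotients $F_i$ of rank $r_i>0$, then
\begin{equation}\label{eq:delta}
\Delta(E)=\sum\nolimits_i\Delta(F_i)-\sum\nolimits_ir_i\zeta_i^2,\qquad \zeta_i=\frac{c_1(F_i)}{r_i}-\frac{c_1(E)}r.
\end{equation}

\begin{example}[An irrational wall]\label{ex:conifold}
Let $X=\{x_1x_2=x_3x_4\}$ with weights $(1,1)$, $(1,-1)$, $(1,2)$, $(1,-2)$, and let $\xi=(1,s)$ with $|s|<\frac12$. Take $D=\{x_1=x_3=0\}$ and $L=\cO(10D)\otimes\cO(u)$ with $u=(-6,-15)$. The numerator of $\mu_\xi(L)$ is
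\[
10(1+s)(1+2s)+2(-6-15s)=20s^2-2.
\]
So $\cO\oplus L$ is slope semistable exactly for $s=\pm1/\sqrt{10}$.
\end{example}

We will use the following comparison twice. Let $g\ge0$ be a difference of Hilbert functions for which \eqref{eq:index} starts with the term $a_i(g,\xi)t^{i-n-1}$. Suppose $\br{\lambda_j,\xi}\le C|\lambda_j|$ for all $j$. The support of $g$ in degrees $\ge k$ lies in finitely many translates of $\omega$, so $\br{u,\xi}-C|u|$ is bounded above on it. Letting $t\to0$ gives
\begin{equation}\label{eq:compare}
a_i(g,\xi)\ge C^{\,i-n-1}a_i(g,\xi_0).
\end{equation}

\section{Subsheaves of a bounded set}

Let $\cE$ be a bounded set of torsion-free sheaves.

\begin{lemma}[Domination]\label{lem:dom}
Every set $\cS$ of subsheaves of members of $\cE$ has a finite subset $\cS_0$ such that each $F\in\cS$ satisfies $h_F\le h_{F'}$ pointwise for some $F'\in\cS_0$.
\end{lemma}

\begin{proof}
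Each $\Gamma(F)$ is a graded submodule of a fixed module $\bigoplus_iR(u_i)$. Take its preimage in $\bigoplus_i\C[x_1,\dots,x_d](u_i)$ and pass to the initial submodule for a term order. This is a tuple of monomial ideals, and its Hilbert function is $h_F$ plus a fixed function. By \cite{Mac}, every infinite set of monomial ideals contains two comparable ones. Together with the ascending chain condition, this shows that every sequence of such tuples has a weakly decreasing subsequence. If the lemma failed, there would be a sequence in $\cS$ in which no Hilbert function is dominated by an earlier one, a contradiction.
\end{proof}

\begin{lemma}[Grothendieck's lemma for Reeb vectors]\label{lem:groth}
Let $\Xi\subset\ft^+$ be compact and $C\in\R$. The saturated subsheaves $F\subset E\in\cE$ with $\mu_\xi(F)\ge C$ for some $\xi\in\Xi$ form a bounded set.
\end{lemma}

\begin{proof}
Fix the rank of $F$ and choose $F'$ as in Lemma~\ref{lem:dom}. Apply \eqref{eq:compare} to $h_{F'}-h_F$ with $i=1$. It shows that $a_1(F,\xi_0)$ is bounded below. So the saturated subsheaves $\bar F\subset\bar E$ have slopes bounded below, and they form a bounded set by \cite[Lem.~1.7.9]{HL}. Now use Lemma~\ref{lem:crit}.
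\end{proof}

\part{Construction of Moduli Spaces}

\section{A differential Bogomolov inequality}

In this section and the next we normalise Reeb vectors by $\br{\lambda_1,\xi}=1$, and $\Xi$ is a compact subset of this slice of $\ft^+$. Let $\fh\subset\ft$ be the kernel of $\lambda_1$, and let $s=\dim\fh$. Let $N^1\subset H^2_T(\Xo)$ be the span of the first Chern classes of line bundles. It contains $\Lambda_\R$, because $\br u=u\vol$. We fix norms on $\fh$ and $N^1$.

\subsection{The Hodge index form}
Let $K\subset T$ be the maximal compact torus. Let $S\subset\Xo$ be a $K$-invariant Sasakian link with contact form $\eta$ and Reeb field $\xi$. One exists for every $\xi\in\ft^+$: take $S=X\cap S^{2d-1}$ and $\eta=\eta_0/\eta_0(\xi)$, with $\eta_0$ the standard contact form. Let $\alpha$ be a polynomial of degree $k\le n$ in Chern classes of vector bundles, and let $\alpha_B$ be its basic Chern--Weil form for $K$-invariant metrics. Then
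\begin{equation}\label{eq:basic}
\br\alpha(\xi)=c_{n,k}\int_S\alpha_B\wedge(d\eta)^{n-k}\wedge\eta,\qquad c_{n,k}>0.
\end{equation}
Indeed, both sides vary continuously when $(\xi,\eta)$ is replaced by $(\xi',\eta/\eta(\xi'))$. They have the same homogeneity, and for integral $\xi'$ both compute the same intersection number on the orbifold $[\Xo/\C^*]$.

\begin{lemma}[Hodge index theorem]\label{lem:hodge}
If $\zeta\in N^1$ and $\br\zeta(\xi)=0$, then $\br{\zeta^2}(\xi)\le0$. Equality holds if and only if $\zeta\in\xi^\perp$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, the real basic $(1,1)$-class $[\zeta_B]$ is primitive. The Hodge--Riemann relations hold in basic cohomology \cite{EK}. They give the inequality, with equality only if $[\zeta_B]=0$. In that case $\zeta$ vanishes in $H^2(\Xo)$, so it comes from $H^2(BT)=\Lambda_\R$. Then $0=\br\zeta(\xi)=\br{\zeta,\xi}\vol(\xi)$. The converse is clear.
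\end{proof}

For $\alpha\in H_T^{2k}(\Xo)$ with $k\le2$, define a power series in $v\in\fh$ by
\begin{equation}\label{eq:I}
I_\xi(\alpha)(v)=\sum_{j\ge0}\frac{\partial_v^j\br\alpha(\xi)}{j!\,(n-k+j)!}.
\end{equation}
This is the coefficient of $z^{-1}$ in $e^z\br\alpha(v+z\xi)$, expanded in powers of $v$. Consequently
\begin{equation}\label{eq:linear}
I_\xi(u\alpha)(v)=\br{u,v}\,I_\xi(\alpha)(v)\qquad\text{for }u\in\xi^\perp.
\end{equation}
For $w=(w_1,\dots,w_s)\in\fh^s$ put
\[
J_{\xi,w}(\alpha)=\Bigl(\prod\nolimits_j(1-\partial_{w_j}^2)\,I_\xi(\alpha)\Bigr)(0).
\]
This is continuous in $(\xi,w)$, and it depends on $\alpha$ only through the function $\br\alpha$. Fix a complement $N'$ of $\Lambda_\R$ in $N^1$. Given $\xi$, each $\zeta\in N^1$ is uniquely $\zeta'+u$ with $\zeta'\in N'\oplus\R\lambda_1$ and $u\in\xi^\perp$.

\begin{lemma}[Removing the degeneracy]\label{lem:definite}
There are $c,\kappa,\varepsilon>0$ such that, for all $\xi\in\Xi$, all $w$ with $\|w_j\|\le\varepsilon$ and all $\zeta\in N^1$,
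\[
c\,J_{\xi,w}(\zeta)\br\zeta(\xi)-J_{\xi,w}(\zeta^2)\ \ge\ \kappa\Bigl(\|\zeta'\|^2+\sum\nolimits_j\br{u,w_j}^2\Bigr).
\]
\end{lemma}

\begin{proof}
For $w=0$ the left side is $c\br{\zeta'}(\xi)^2/(n-1)!-\br{\zeta'^2}(\xi)/(n-2)!$. By Lemma~\ref{lem:hodge} and compactness, this is uniformly positive definite in $\zeta'$ once $c$ is large. Fix such a $c$, and put $\nu^2=\sum_j\br{u,w_j}^2$. Changing $w$ from $0$ alters $J(\zeta')$ by $O(\varepsilon^2)\|\zeta'\|$ and $J(\zeta'^2)$ by $O(\varepsilon^2)\|\zeta'\|^2$. We have $\br u(\xi)=0$, and \eqref{eq:linear} with the Leibniz rule gives
\[
J(u)=O(\varepsilon)\nu,\qquad J(u\zeta')=O(\varepsilon)\nu\|\zeta'\|,\qquad
J(u^2)=\Bigl(-\frac{2\vol(\xi)}{n!}+O(\varepsilon^2)\Bigr)\nu^2.
\]
The claim follows for small $\varepsilon$.
\end{proof}

We shrink $\varepsilon$ so that also $|\br{\lambda_i,v}|<\frac12\br{\lambda_i,\xi}$ for all $i$, all $\xi\in\Xi$ and all $\|v\|\le\varepsilon$.

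\subsection{An auxiliary fibration}\label{sec:W}
Let $\xi_1$ be a rational point of the slice, close to $\Xi$, and let $\xi_0=q\xi_1$ be its primitive integral multiple. Let $w$ be a rational basis of $\fh$ with $\|w_j\|\le\varepsilon$. Write $w_j=e_j/b$ with $e_j$ integral and $b$ a positive integer. Define
\[
W=\bigl[\Xo\times(\C^2\setminus\{0\})^{2s}\big/(\C^*)^{1+2s}\bigr].
\]
The first factor of the group acts on $\Xo$ through $\xi_0$. The remaining factors come in $s$ pairs. Each scales its own copy of $\C^2$, and the two members of the $j$-th pair act on $\Xo$ through $e_j$ and $-e_j$.

Then $W$ is a smooth proper Deligne--Mumford stack with trivial generic stabiliser. It is a Zariski locally trivial bundle over $B=(\mathbb P^1)^{2s}$ with fibre $[\Xo/\C^*]$. Let $p\colon W\to\bar W$ be its coarse space. A sheaf $E$ on $\Xo$ pulls back to a sheaf $E_W$.

Let $y_j^\pm$ be the point classes on the factors of $B$, and let $z$ be the pull-back of $\lambda_1$ to $W$. A character $u$ pulls back to $\br{u,y+z\xi_1}$, where $y=\sum_j(y_j^+-y_j^-)e_j$. Consider the class
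\[
L=z+b\sum\nolimits_j(y_j^++y_j^-).
\]
It is ample on $\bar W$. Indeed $|\br{\lambda_i,w_j}|<\br{\lambda_i,\xi_1}$, so a power of $x_i$, times suitable positive powers of one coordinate from each $\C^2$, is a section of a multiple of $L$. The non-vanishing loci of these sections are affine and cover $\bar W$.

The residue formula for the ambient weighted projective bundle shows that $\alpha e^z$ pushes forward to $q^{-1}I_{\xi_1}(\alpha)(y)$ on $B$. Since $(y_j^\pm)^2=0$, integration over $B$ applies the operator $\prod_j(b+\partial_{e_j})(b-\partial_{e_j})$ at $0$. Hence
\begin{equation}\label{eq:W}
\int_W\alpha\,e^L=q^{-1}b^{2s}J_{\xi_1,w}(\alpha).
\end{equation}

By \cite[Thm.~1]{KV} there is a finite flat surjection $f\colon W'\to W$ from a smooth projective variety. Pull-back by $f$ preserves slope semistability, by the Galois descent argument of \cite[Lem.~3.2.2]{HL}. So Bogomolov's inequality \cite[Thm.~7.3.1]{HL} holds on $(W,L)$.

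Let $E$ be torsion-free. The Harder--Narasimhan filtration of $E_W$ is invariant under the connected group $T\times SL_2^{2s}$. As $SL_2^{2s}$ is transitive on $(\C^2\setminus\{0\})^{2s}$, this filtration is pulled back from a filtration of $E$. Let $F_1,\dots,F_l$ be its quotients, and let $r_i,\zeta_i$ be as in \eqref{eq:delta}.

\begin{proposition}\label{prop:main}
Fix $\xi\in\Xi$ and a rational basis $w$ with $\|w_j\|\le\varepsilon$. There are a neighbourhood $U$ of $\xi$ and constants $\kappa',C'>0$ with the following properties, for all rational $\xi_1\in U$ and all $\xi'\in U$. Write $J=J_{\xi_1,w}$.
\begin{enumerate}
\item For all $\zeta\in N^1$ we have $cJ(\zeta)\br\zeta(\xi')-J(\zeta^2)\ge\kappa'\|\zeta\|^2$.
\item Let $\beta\ge0$, and let $E$ be torsion-free of rank $r$ with $\mu_{\xi'}(F)\le\mu_{\xi'}(E)+\beta$ for all $0\ne F\subset E$. Then
\[
J(\Delta(E))\ge\kappa'\sum\nolimits_ir_i\|\zeta_i\|^2-C'r\beta\max\nolimits_i\|\zeta_i\|.
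\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\xi,w_1,\dots,w_s$ is a basis of $\ft$, the form in Lemma~\ref{lem:definite} is positive definite. Part (1) follows by continuity.

For (2), put $\ell_i=J(\zeta_i)$ and $\gamma_i=\br{\zeta_i}(\xi')$. By \eqref{eq:W} the $\ell_i$ decrease and $J(\Delta(F_i))\ge0$. The partial sums $\sum_{j\le i}r_j\gamma_j$ are at most $r\beta$, and the full sum is zero. Summation by parts gives $\sum_ir_i\ell_i\gamma_i\le r\beta(\ell_1-\ell_l)$. Now \eqref{eq:delta} and (1) yield
\[
J(\Delta(E))\ge-\sum\nolimits_ir_iJ(\zeta_i^2)\ge\kappa'\sum\nolimits_ir_i\|\zeta_i\|^2-cr\beta(\ell_1-\ell_l).\qedhere
\]
\end{proof}

\begin{theorem}[Differential Bogomolov inequality]\label{thm:bog}
There is a constant $C_0>0$, depending only on $X$ and $\Xi$, with the following property. If $E$ is slope semistable for $\xi\in\Xi$, then
\[
\Delta_\xi(E)\ge0\qquad\text{and}\qquad\partial_v^2\Delta_\xi(E)\le C_0\|v\|^2\Delta_\xi(E)\quad\text{for all }v\in\fh.
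\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:main} with $\xi'=\xi$ and $\beta=0$, and let $\xi_1$ tend to $\xi$. We get $J_{\xi,w}(\Delta(E))\ge0$ for rational bases $w$, and by continuity for all $w$ with $\|w_j\|\le\varepsilon$. For $w=(v,0,\dots,0)$, formula \eqref{eq:I} turns this into
\[
\frac{\Delta_\xi(E)}{(n-2)!}-\frac{\partial_v^2\Delta_\xi(E)}{n!}\ge0\qquad(\|v\|\le\varepsilon).\qedhere
\]
\end{proof}

\section{Boundedness}

\begin{theorem}[Boundedness I]\label{thm:bounded}
The following sets are bounded.
\begin{enumerate}
\item For fixed $\chi$ and $\beta\ge0$, the torsion-free sheaves $E$ of type $\chi$ such that, for some $\xi'\in\Xi$, all non-zero subsheaves have slope at most $\mu_{\xi'}(E)+\beta$.
\item The reflexive sheaves $E$ of rank $r$ that are slope semistable for some $\xi'\in\Xi$, and for which $c_1(E)$ and the polynomial $\iota_*\Delta(E)$ lie in given bounded sets.
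\end{enumerate}
\end{theorem}

\begin{proof}
By compactness we may assume that $\xi'$ lies in one relatively compact neighbourhood $U$ as in Proposition~\ref{prop:main}. Fix a rational $\xi_1\in U$, and with it $W$ and $J$.

We first show that $J(\Delta(E))$ is bounded above. In case (2) this is clear. In case (1), by \eqref{eq:index} the type determines the rank and the functions $\br{c_1}$ and $\br{\ch_2+c_1\td_1}$. So $J(c_1)\br{c_1}(\xi')$ is bounded, and Proposition~\ref{prop:main}(1) gives
\[
J(\Delta(E))=\tfrac1rJ(c_1^2)-2J(\ch_2)\le C_1+C_2\|c_1\|-\tfrac{\kappa'}r\|c_1\|^2\le C_3.
\]
In both cases Proposition~\ref{prop:main}(2) now bounds the $\zeta_i$. Hence the maximal slope of a subsheaf of $E_W$ is bounded above.

Let $E_W(k)$ be the twist of $E_W$ by the $k$-th power of the standard character of the first factor $\C^*$. We claim that for each $k$ the sheaves $p_*E_W(k)$ form a bounded set on $\bar W$.

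In case (1) their Hilbert polynomial is determined by $\chi$, as one sees by pushing forward to $B$. A subsheaf of $p_*E_W(k)$ generates a subsheaf of $E_W(k)$ of the same rank and no smaller degree. So their maximal slopes are bounded, and \cite[Thm.~3.3.7]{HL} applies.

In case (2) the sheaves $f^*E_W$ are reflexive. Their maximal slopes and the first three coefficients of their Hilbert polynomials are bounded, so they form a bounded set by \cite[Thm.~4.4]{Langer}. The claim follows because $E_W$ is a direct summand of $f_*f^*E_W$.

Restricting to a fibre of $\bar W\to B$ shows that the sheaves $\bar E$ are bounded on $Y$. It remains to check the condition on weights in Lemma~\ref{lem:crit}. In case (1) the weights of large degree are prescribed by $\chi$. In case (2), the push-forward of $E_W(k)$ to $B$ is the sum over $|u|=k$ of $h_E(u)$ copies of the line bundle of multidegree $(\mp\br{u,e_j})_j$. These push-forwards form a bounded set, so the numbers $\br{u,e_j}$ are bounded. Together with $|u|$ they determine $u$.
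\end{proof}

By (2), line bundles with bounded first Chern class form a bounded set.

\begin{theorem}[Boundedness II]\label{thm:charge}
For all $r$, $C$ and $\Xi$ there is a bounded set $\mathcal V$ with the following property. Let $E$ be indecomposable and reflexive of rank $r$, and suppose that for some $\xi\in\Xi$ it is slope semistable with $\Delta_\xi(E)\le C$. Then $E\cong V\otimes L$ with $V\in\mathcal V$ and $L$ a line bundle.
\end{theorem}

\begin{proof}
We use induction on $r$, for all $C$ and $\Xi$ at once. The case $r=1$ is trivial. Choose $\rho_0>0$ such that the closed $\rho_0$-neighbourhood $\Xi'$ of $\Xi$ in the slice lies in $\ft^+$. Let $C_0$ be the constant of Theorem~\ref{thm:bog} for $\Xi'$. Slope semistability is a closed condition on the Reeb vector. So there is a largest $\rho\in[0,\rho_0]$ such that $E$ is slope semistable on the closed ball $\mathbb B$ of radius $\rho$ about $\xi$.

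\medskip\noindent\emph{Step 1: the discriminant is bounded on $\mathbb B$.}
For a unit vector $v\in\fh$ put $\varphi(x)=\Delta_{\xi+xv}(E)+\Delta_{\xi-xv}(E)$. On $[0,\rho]$ we have $\varphi''\le C_0\varphi$, and $\varphi'(0)=0$. Therefore $\varphi(x)\le\varphi(0)\cosh(\sqrt{C_0}\,x)$. Both summands of $\varphi$ are non-negative, so
\[
0\le\Delta_{\xi'}(E)\le2C\cosh(\sqrt{C_0}\,\rho_0)\qquad\text{for all }\xi'\in\mathbb B.
\]
If $\rho=\rho_0$, this bounds the polynomial $\iota_*\Delta(E)$. A twist bounds $c_1(E)$ without changing $\Delta(E)$, and Theorem~\ref{thm:bounded}(2) applies. From now on let $\rho<\rho_0$.

\medskip\noindent\emph{Step 2: breaking $E$ on a wall.}
Some $\xi'\in\mathbb B$ is a limit of points where $E$ is slope unstable. By Lemma~\ref{lem:groth}, the saturated subsheaves that destabilise at these points have finitely many Chern classes. So there is an exact sequence $0\to F\to E\to G\to0$ of non-zero torsion-free sheaves, all slope semistable of the same slope for $\xi'$. The sheaf $F$ is reflexive.

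Put $Q=G^{\vee\vee}/G$. Decompose $F$ and $G^{\vee\vee}$ into indecomposable summands, and denote the whole collection by $(F_a)$. As in \eqref{eq:delta},
\[
\Delta_{\xi'}(E)=\sum\nolimits_a\Delta_{\xi'}(F_a)+2a_2(Q,\xi')-\sum\nolimits_ar_a\br{\zeta_a^2}(\xi').
\]
Each term on the right is non-negative, by Theorem~\ref{thm:bog} and Lemma~\ref{lem:hodge}. So each is bounded.

By induction, applied to $\Xi'$, each $F_a$ is a twist of a member of a bounded set. By Lemma~\ref{lem:hodge} the $\zeta_a$ are bounded modulo $\Lambda_\R$. Line bundles with bounded Chern class are bounded. Hence, after twisting $E$, we have
\[
F_a=V_a(u_a),\qquad u_a\in\Lambda,\qquad u_1=0,
\]
with the $V_a$ in a bounded set. The slopes of the $F_a$ agree, so the numbers $\br{u_a,\xi'}$ are bounded.

\medskip\noindent\emph{Step 3: $Q$ is killed by an ideal $\mathfrak a$ of codimension at least two from a bounded set.}
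By \eqref{eq:compare}, the multiplicity of $\bar Q$ in codimension two is at most a fixed integer $e$. So the reduced codimension two part of its support lies in a bounded family of subschemes of $Y$. Let $\mathfrak c\subset\cO_{\Xo}$ be generated by the $e$-th power of its ideal. Then $\mathfrak cQ$ is supported on a closed set $Z$ of codimension at least three. As $E$ and $G^{\vee\vee}$ are reflexive,
\[
\mathfrak cQ\subset\mathcal H^0_Z(Q)\cong\mathcal H^1_Z(G)\subset\mathcal H^2_Z(F).
\]
Let $\mathfrak b_a$ be the annihilator of the cokernel of $V_a^\vee\otimes V_a\to\mathcal End(V_a)$. It has codimension at least three. On $F_a$, multiplication by a section of $\mathfrak b_a$ factors locally through a free sheaf. Since $\mathcal H^2_Z(\cO)=0$, the ideal $\mathfrak b_a$ kills $\mathcal H_Z^2(F_a)$. So $\mathfrak a=\mathfrak c\prod_a\mathfrak b_a$ has the required properties.

\medskip\noindent\emph{Step 4: bounding the characters.}
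Let $E'\subset E$ be the preimage of $\mathfrak aG^{\vee\vee}\subset G$. Then $E'^{\vee\vee}=E$, so $E'$ is indecomposable. Its extension class has components in the groups $\Ext^1(\mathfrak aV_a,V_b(u_b-u_a))$, where $F_a$ is a summand of $G^{\vee\vee}$ and $F_b$ is a summand of $F$. The non-zero components form a connected graph on the indices, since otherwise $E'$ would split. By Lemma~\ref{lem:distant}, $u_b-u_a$ lies in a fixed finite set for each edge. So all $u_a$ lie in a fixed finite set. It follows that $E'$ and $E$ range over bounded sets.
\end{proof}

\section{Comparison of semistability}\label{sec:comparison}

Fix a grading, a Reeb vector $\xi$, and a bounded set $\cE$ of torsion-free sheaves of type $\chi$ and rank $r$. We drop $\xi$ from the notation and write $P,p$ for the common values of $P_E,p_E$. Put
\[
\Lambda[k,k')=\{u\in\Lambda:k\le|u|<k',\ \chi(u)\ne0\}.
\]
This is a finite set.

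\subsection{Exact quadrature}

\begin{lemma}\label{lem:quad}
Let $\mathcal F$ be a set of $k$-regular subsheaves of $k$-regular members of $\cE$, with finitely many types. For each small $t>0$, and then for each large $k'$, there are real numbers $\sigma_u>0$ such that
\[
\sum\nolimits_{u\in\Lambda[k,k')}\sigma_uh_F(u)=P_F(t)\qquad\text{for all }F\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Let $H$ be the finite-dimensional real vector space spanned by the functions $\chi_F$. For $|u|\ge k$ we have $0\le\chi_F(u)=h_F(u)\le\chi(u)$. The polar part extends linearly to $H$.

The Koszul complex of $x_1,\dots,x_d$ is exact on $\Xo$. So every $g\in H$ satisfies
\[
\sum\nolimits_{I\subset\{1,\dots,d\}}(-1)^{\#I}g\Bigl(u-\sum\nolimits_{i\in I}\lambda_i\Bigr)=0.
\]
By descending induction on $|u|$, a function in $H$ that vanishes in all large degrees is zero.

Let $\mathcal C\subset H^*$ be the convex cone spanned by the evaluations at points of $\Lambda[k,\infty)$. Its dual cone $\mathcal C^\vee$ consists of the $g$ that are non-negative in degrees $\ge k$. For $0\ne g\in\mathcal C^\vee$, the sum $\sum_{|u|=j}g(u)$ is a non-zero quasi-polynomial in $j$, non-negative for $j\ge k$. Hence $\sum_{|u|\ge k}g(u)e^{-t\br{u,\xi}}$ increases to infinity as $t$ decreases to $0$. By monotonicity and compactness, this happens uniformly for unit vectors $g\in\mathcal C^\vee$.

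The error term in \eqref{eq:index} is uniformly bounded on these vectors. So for small $t$ the functional $g\mapsto P_g(t)$ is strictly positive on $\mathcal C^\vee\setminus\{0\}$, and therefore lies in the interior of $\mathcal C$. For large $k'$ it lies in the interior of the cone spanned by the evaluations at $\Lambda[k,k')$. It is then a combination of all of these with positive coefficients.
\end{proof}

\subsection{Sheaves and representations}
Given disjoint finite sets $D,D'\subset\Lambda$, consider the quiver with vertex set $D\sqcup D'$ whose arrows from $u\in D$ to $v\in D'$ form a basis of $R_{v-u}$. A sheaf $E$ defines a representation $M_E=(\Gamma(E)_u)_{u\in D\sqcup D'}$. Let $\theta$ be a linear form on dimension vectors. As in \cite{King}, a representation $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(M')\le0$ for all $M'\subset M$.

\begin{theorem}[Comparison of semistability]\label{thm:comparison}
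There are sets $D=\Lambda[k,k')$ and $D'=\Lambda[l,l')$ and an integral form $\theta$ such that the following hold for all $E\in\cE$.
\begin{enumerate}
\item $E$ is $k$-regular, and $\bigoplus_{u\in D}\Gamma(E)_u\otimes\cO(-u)\to E$ is surjective. The kernel is $l$-regular and is generated by its sections with weights in $D'$.
\item $E$ is $\xi$-semistable if and only if $M_E$ is $\theta$-semistable.
\item If $E$ is semistable, then $\gr M_E\cong M_{\gr E}$, and $E$ is stable if and only if $M_E$ is.
\end{enumerate}
The same $D,D'$ can be used for finitely many Reeb vectors at once.
\end{theorem}

\begin{proof}
\emph{The first layer.} Let $\cS$ be the set of saturated $F\subset E\in\cE$ with $p_F\ge p$. It contains $\cE$, and it is bounded by Lemma~\ref{lem:groth}. Apply Lemma~\ref{lem:dom}, one rank at a time, to the subsheaves with $p_F<p$. We obtain a finite set $\cS_0$ of such subsheaves that dominates all the others of the same rank. Choose $k$ so that all members of $\cS\cup\cS_0$ are $k$-regular.

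Choose $t$ small and $k'\ge k+m$ large, so that Lemma~\ref{lem:quad} gives weights $\sigma_u$ on $D$ for $\cS\cup\cS_0$. For small $t$, the sign of $p_F(t)-p(t)$ is that of $p_F-p$ for all $F\in\cS\cup\cS_0$. For any non-zero $F\subset E\in\cE$ put
\[
\phi(F)=\frac{\sum_{u\in D}\sigma_uh_F(u)}{P(t)}-\frac{\rk F}r.
\]
There is a $\delta>0$ such that
\begin{equation}\label{eq:signs}
\begin{cases}
\phi(F)\le-\delta&\text{if }p_F<p,\\
\phi(F)=0&\text{if }F\in\cS\text{ and }p_F=p,\\
\phi(F)\ge\delta&\text{if }F\in\cS\text{ and }p_F>p.
\end{cases}
\end{equation}
The first line uses domination and the positivity of the $\sigma_u$.

\medskip\noindent\emph{The second layer.} Subspaces $V'_u\subset\Gamma(E)_u$, for $u\in D$, define a morphism $\bigoplus_uV'_u\otimes\cO(-u)\to E$. Let $\cS'\supset\cS$ be the set of images of all such morphisms. The images and the kernels form bounded sets. Choose $l\ge k'$ so that all of them are $l$-regular.

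Choose $t'$ small and $l'\ge l+m$ large, so that Lemma~\ref{lem:quad} gives weights $\tau_v$ on $D'$ for $\cS'$. Put
\[
\psi(F)=\frac{\sum_{v\in D'}\tau_vh_F(v)}{P(t')}-\frac{\rk F}r=\frac{P_F(t')}{P(t')}-\frac{\rk F}r\qquad(F\in\cS').
\]
For small $t'$ we have $|\psi(F)|<\delta$ for all $F\in\cS'$. If $p_F=p$, then $\psi(F)=0$.

Part (1) now holds. Note that if $R_{v-u}\ne0$ for some $u\in D$, then $\chi(v)\neq0$, because $E$ is torsion-free. So no weight of the kernel in degrees $[l,l')$ is missing from $D'$.

\medskip\noindent\emph{The comparison.} For a subrepresentation $M'=(V',W')$ of $M_E$ put
\[
\theta(M')=\frac{\sum_u\sigma_u\dim V'_u}{P(t)}-\frac{\sum_v\tau_v\dim W'_v}{P(t')}.
\]
Thus $\theta(M_F)=\phi(F)-\psi(F)$ for $F\in\cS'$. If $V'=0$ and $M'\ne0$, then $\theta(M')<0$. If $V'\ne0$, let $F\in\cS'$ be the subsheaf generated by $V'$. Then $V'_u\subset\Gamma(F)_u$, and $W'_v\supset\Gamma(F)_v$ by the regularity of the kernel. So $\theta(M')\le\theta(M_F)$, with equality only if $M'=M_F$.

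Suppose that $E$ is semistable. Every non-zero subsheaf either has $p_F<p$, or has $p_F=p$ and lies in $\cS$. By \eqref{eq:signs}, $M_E$ is semistable, and its non-zero subrepresentations with $\theta=0$ are exactly the $M_F$ with $p_F=p$. These $F$ are $k$-regular. So inclusions between them correspond to inclusions of representations, and $M_{F'}/M_F=M_{F'/F}$. This proves (3).

If $E$ is not semistable, it contains some $F\in\cS$ with $p_F>p$, and then $\theta(M_F)>0$. This completes the proof of (2).

Only the signs of $\theta$ on finitely many integral vectors matter, so we may replace $\theta$ by an integral form with the same signs. Each of $k,k',l,l'$ only had to be large, given the earlier choices. This proves the last assertion.
\end{proof}

Applying the theorem to the fibres of a flat family shows that $\xi$-semistability is an open condition.

\section{Construction of moduli spaces}\label{sec:construction}

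\subsection{The GIT quotient}
Let $\cE$ be a bounded set of torsion-free sheaves of type $\chi$ containing all the $\xi$-semistable ones. Such a set exists by Theorem~\ref{thm:bounded}. Choose $D,D',\theta$ as in Theorem~\ref{thm:comparison}. Let $\Rep$ be the space of representations on $V_u=\C^{\chi(u)}$ for $u\in D$ and $W_v=\C^{\chi(v)}$ for $v\in D'$. Let $G$ be the product of the corresponding general linear groups.

On the open subset of $\Rep$ where all the maps $\bigoplus_uV_u\otimes R_{v-u}\to W_v$ are surjective, their kernels are vector bundles $\mathcal K_v$. They define a family of sheaves
\[
\mathcal G=\operatorname{coker}\Bigl(\bigoplus\nolimits_v\mathcal K_v\boxtimes\cO(-v)\to\bigoplus\nolimits_uV_u\otimes\cO(-u)\Bigr).
\]
Take the flattening stratum on which the fibres have type $\chi$. Inside it, let $\cQ$ be the open subscheme defined by three conditions on the fibre $E$: it is torsion-free; it has no higher cohomology in degrees $\ge k$; and the natural maps $V_u\to\Gamma(E)_u$ and $W_v\to\Gamma(E)_v$ are isomorphisms. Then $\cQ$ is a $G$-invariant locally closed subscheme of $\Rep$, and the representation at a point of $\cQ$ is $M_E$. Let $\cQ^\xi\subset\cQ$ be the open subscheme where $E$ is $\xi$-semistable.

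Conversely, let $\mathcal F$ be a flat family of semistable sheaves of type $\chi$. Its weight spaces indexed by $D\sqcup D'$ are vector bundles on the base, and they commute with base change. Trivialising them gives a morphism to $\Rep$. By Theorem~\ref{thm:comparison}(1) and Nakayama's lemma, the pull-back of $\mathcal G$ is $\mathcal F$, so this morphism factors through $\cQ^\xi$. The two constructions are inverse to each other. Hence the stack of semistable sheaves of type $\chi$ is $[\cQ^\xi/G]$.

\begin{theorem}[Existence]\label{thm:exist}
There is a quasi-projective good quotient $\cM_\xi(\chi)=\cQ^\xi/\!\!/G$. It corepresents the functor of flat families of $\xi$-semistable sheaves of type $\chi$. Its closed points are the $S$-equivalence classes, and the isomorphism classes of stable sheaves form an open subset.
\end{theorem}

\begin{proof}
We argue as in \cite[Sect.~6]{AK}. Let $Z$ be the scheme-theoretic closure of $\cQ^\xi$ in $\Rep$, and let $Z^\theta$ be its $\theta$-semistable locus. The quiver has no oriented cycles, so $Z^\theta$ has a projective good quotient. The closed orbit in the orbit closure of $M$ is that of $\gr M$ \cite{King}.

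By Theorem~\ref{thm:comparison}, $\cQ^\xi$ is an invariant open subset of $Z^\theta$, and with $M_E$ it contains $\gr M_E\cong M_{\gr E}$. So it is a union of fibres of the quotient map, and its image is open and is a good quotient of $\cQ^\xi$. A good quotient is categorical, which gives corepresentability. The statements on points follow from parts (1) and (3) of Theorem~\ref{thm:comparison}, since $M_E$ determines $E$.
\end{proof}

\subsection{Properness}
Langton's argument, as presented in \cite[Thm.~2.B.1]{HL}, uses that the coefficients of Hilbert polynomials lie in a discrete set. This fails for irrational $\xi$. We use Theorem~\ref{thm:bounded} with $\beta>0$ in its place.

\begin{theorem}[Projectivity]\label{thm:proper}
The scheme $\cM_\xi(\chi)$ is projective.
\end{theorem}

\begin{proof}
Put $A=\C[[z]]$. A point of $\cM_\xi(\chi)$ over $\C((z))$ lifts to $\cQ^\xi$ after a finite field extension. So it suffices to extend a semistable sheaf over $\C((z))$ to a flat family of semistable sheaves over $A$. Embed the sheaf in a sum $\bigoplus_i\cO(u_i)$ and intersect it with the same sum over $A$. This gives a flat extension $E^0$ with torsion-free special fibre.

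Suppose that the special fibre $E^j_0$ of $E^j$ is not semistable. By Lemma~\ref{lem:groth} it has a subsheaf $B_j$ with $p_{B_j}$ maximal, and of maximal rank among these. The quotient $G_j$ is torsion-free, and its non-zero subsheaves have $p<p_{B_j}$. Put $E^{j+1}=\ker(E^j\to G_j)$. There is an exact sequence
\[
0\to G_j\to E^{j+1}_0\to B_j\to0.
\]
It shows that $p_{B_{j+1}}\le p_{B_j}$, with equality only if $B_{j+1}$ injects into $B_j$.

Assume that the process never stops. All $E^j_0$ have type $\chi$, and their maximal slopes do not increase. So they form a bounded set by Theorem~\ref{thm:bounded}(1). By Lemma~\ref{lem:groth} only finitely many $P_{B_j}$ occur. After discarding finitely many steps, $p_{B_j}$ and $\rk B_j$ are therefore constant. Then the maps $B_{j+1}\to B_j$ and $G_j\to G_{j+1}$ are isomorphisms.

The second of these maps is multiplication by $z$ from $E^j/E^{j+1}$ to $E^{j+1}/E^{j+2}$. Choose $k$ so that $B_0$ and $G_0$ are $k$-regular. For $|u|\ge k$, the module $\Gamma(E^0/E^j)_u$ is then free of rank $\chi_{G_0}(u)$ over $A/z^j$. By Nakayama's lemma it is a quotient of $\Gamma(E^0)_u$.

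Passing to the limit over $j$ gives a graded quotient of $\Gamma(E^0)_{\ge k}$ that is free of rank $\chi_{G_0}(u)$ over $A$ in each weight. So the generic fibre has a subsheaf with polar part $P_{B_0}$. Spreading out over a finitely generated $\C$-algebra, we find a closed point of $\cQ^\xi$ whose sheaf is not semistable. This is a contradiction.
\end{proof}

\part{Applications}

\section{Variation of the Reeb vector}\label{sec:vgit}

A \emph{Thaddeus flip} is a diagram of GIT quotients $Z^{\theta_+}/\!\!/G\to Z^{\theta_0}/\!\!/G\leftarrow Z^{\theta_-}/\!\!/G$ induced by inclusions of semistable loci. The arrows need not be birational.

\begin{theorem}[A common master space]\label{thm:vgit}
Let $\xi',\xi''\in\ft^+$. There are an affine scheme $Z$, a reductive group $G$ acting on it, and characters $\theta',\theta''$ such that
\[
\cM_{\xi'}(\chi)=Z^{\theta'}/\!\!/G\qquad\text{and}\qquad\cM_{\xi''}(\chi)=Z^{\theta''}/\!\!/G.
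\]
The two spaces are related by finitely many Thaddeus flips.
\end{theorem}

\begin{proof}
The argument is that of \cite[Thm.~10.1]{GRT}. Let $\cE$ consist of the sheaves of type $\chi$ that are semistable for $\xi'$ or for $\xi''$. Theorem~\ref{thm:comparison} gives common sets $D,D'$ and forms $\theta',\theta''$. Let $Z$ be the scheme-theoretic closure in $\Rep$ of the open subscheme $\cQ^{\xi'}\cup\cQ^{\xi''}$ of $\cQ$.

By Theorem~\ref{thm:comparison}(2), this dense open subset of $Z$ meets $Z^{\theta'}$ exactly in $\cQ^{\xi'}$. As in Theorem~\ref{thm:exist}, it follows that $\cM_{\xi'}(\chi)$ is open and dense in $Z^{\theta'}/\!\!/G$. It is also proper, so the two are equal. The same holds for $\xi''$. Along the segment from $\theta'$ to $\theta''$, King semistability changes only at finitely many rational points. Each of them gives a Thaddeus flip \cite{Thaddeus}.
\end{proof}

\section{Contact instantons}

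Let $(S,\eta,\xi)$ be a compact connected Sasakian manifold of dimension $2n+1\ge5$. The closure of the Reeb flow is a compact torus $K$, and we let $T$ be its complexification. The cone $S\times\R_{>0}$ is $\Xo$ for a normal affine $T$-variety $X$ as above, and $\xi\in\ft^+$; see \cite{vC} and \cite[Sect.~2]{CS}.

An $SU(r)$-connection $A$ on $S$ is a \emph{contact instanton} if its curvature satisfies $i_\xi F_A=0$, has transverse type $(1,1)$, and satisfies $F_A\wedge(d\eta)^{n-1}=0$. For $n=2$ this is the anti-self-dual equation $*F_A=-\eta\wedge F_A$. The instanton is \emph{irreducible} if its parallel endomorphisms are scalar. Its \emph{action} is $\int_S|F_A|^2$.

We use the main theorem of \cite{BH2}. It concerns transverse holomorphic bundles that admit a transverse Hermitian metric. Such a bundle carries a transverse Hermitian--Einstein metric if and only if it is slope polystable, and for a simple bundle this metric is unique up to a constant.

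Fix a set $\Lambda_0\subset\Lambda$ of representatives of the finite group $\Lambda/r\Lambda$.

\begin{lemma}[Instantons as equivariant bundles]\label{lem:dictionary}
Isomorphism classes of irreducible $SU(r)$ contact instantons correspond bijectively to isomorphism classes of $\xi$-slope stable vector bundles $E$ of rank $r$ with $\det E\cong\cO(u)$ for some $u\in\Lambda_0$. The action is a fixed positive multiple of $\Delta_\xi(E)$.
\end{lemma}

\begin{proof}
A $T$-equivariant holomorphic bundle on $\Xo$ defines a transverse holomorphic bundle on $S$, and averaging over $K$ gives a transverse Hermitian metric. Saturated transverse subsheaves are invariant under the Reeb flow, hence under $K$ by density, and hence under $T$. By GAGA on a projective orbifold $[\Xo/\C^*]$, the bundle and these subsheaves are algebraic. So by \eqref{eq:basic} our slope stability agrees with that of \cite{BH2}.

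Let $A$ be an irreducible instanton. We lift the torus action as in \cite[Sect.~2]{BH1}. The unitary automorphisms that preserve $A$ and cover an element of $K$ form a compact group. It contains the horizontal lift of the Reeb flow, so it surjects onto $K$, and the kernel is $U(1)$. Hence it is a torus, and the surjection has a section, unique up to an element of $\Lambda$.

For a chosen section, the lift of $\xi$ is horizontal for $A'=A+ia\eta\cdot\mathrm{id}$ with some constant $a\in\R$. The connection $A'$ is transverse Hermitian--Einstein. Its pull-back to $\Xo$ defines a holomorphic bundle $E$ on which $K$ acts holomorphically. The action extends to $T$, because the complexified vector fields are linear on the fibres and cover complete vector fields.

By \cite{BH2} and irreducibility, $E$ is slope stable. The $A$-parallel section of $\det E$ is an eigenvector for $K$, and multiplying it by a power of the radius makes it holomorphic. So $\det E\cong\cO(u)$ for some $u$. Changing the section twists $E$ by a character and changes $u$ by $r$ times that character. Exactly one choice gives $u\in\Lambda_0$.

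Conversely, let $E$ be as in the statement, and let $A'$ be its transverse Hermitian--Einstein connection. It is irreducible and invariant under the Reeb flow, hence under $K$. By uniqueness, the induced connection on $\cO(u)$ is the trivial one plus a constant multiple of $i\eta$. Subtracting the corresponding multiple of $i\eta\cdot\mathrm{id}$ from $A'$ gives an irreducible $SU(r)$ instanton $A$. The two constructions are inverse to each other.

Finally, $F_A$ is the trace-free part of $F_{A'}$, and it is primitive of type $(1,1)$. So the integrand of \eqref{eq:basic} for $\alpha=\Delta(E)$ is a fixed positive multiple of $|F_A|^2$ times the volume form.
\end{proof}

\begin{theorem}[Algebraicity of instanton moduli]\label{thm:inst}
Fix $r$ and $C$. There are finitely many types $\chi_1,\dots,\chi_e$ and a locally closed subscheme
\[
\mathcal I\subset\cM_\xi(\chi_1)\sqcup\dots\sqcup\cM_\xi(\chi_e)
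\]
whose closed points correspond bijectively to the isomorphism classes of irreducible $SU(r)$ contact instantons on $S$ of action at most $C$. The action takes finitely many values on $\mathcal I$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:charge}, the corresponding bundles have the form $E=V\otimes L$ with $V$ in a bounded set. The condition on $\det E$ bounds $c_1(L)$. So the bundles $E$ themselves form a bounded set. They have finitely many types $\chi_i$, and $\Delta_\xi$ takes finitely many values on them.

Consider the conditions that describe these bundles inside $\cQ^\xi$, for each type $\chi_i$. Local freeness is open. Slope stability is open, by Lemma~\ref{lem:groth} and the properness of Quot schemes. The invariants $c_1(E)$ and $\Delta_\xi(E)$ are locally constant. Where $c_1(E)=u$, the condition $\det E\cong\cO(u)$ is equivalent to $\operatorname{Hom}(\cO(u),\det E)\ne0$, and so is closed.

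Together these conditions define a $G$-invariant locally closed subset of the stable locus, on which the quotient is geometric. Let $\mathcal I$ be the union of the images, with the reduced structure. Lemma~\ref{lem:dictionary} gives the bijection.
\end{proof}

\end{document}
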